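**Caustics of semisimple quantum cohomology: Euler fields of blocks, conic bundles, and non-normal spectral covers**

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the unfolding of an isolated hypersurface singularity, exactly two critical points merge at a general point of the caustic. Work of Hertling, Strachan and Janda gives the same $A_2$ picture for a generically semisimple cohomological field theory, provided that all idempotents but two stay regular. We show that this proviso cannot be removed, even in the Gromov–Witten theory of smooth projective varieties.

In every dimension $n\geq3$ we construct rational varieties with generically semisimple big quantum cohomology whose spectral covers are singular in codimension one. Along a smooth hypersurface, arbitrarily many sheets merge into one point, and the resulting local algebra is not a complete intersection. The smallest example is a conic bundle over a Coble surface, where fifteen sheets merge.

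**Contents.** 1. Introduction. 2. Quantum cohomology relative to a contraction. 3. Euler field of a block. 4. Conic bundles. 5. Non-normal spectral covers. Appendix A. Semisimple part of a derivation.

## 1. Introduction

**1.1.** The big quantum cohomology of a smooth complex projective variety with only even cohomology is a family of finite-dimensional commutative algebras. Its relative spectrum $\Sigma$ is the *spectral cover*. If the general member of the family is semisimple, the non-semisimple members lie over a hypersurface, the *caustic*.

The model case is the Landau–Ginzburg family of Jacobian algebras of a versal unfolding. There $\Sigma$ is smooth, and over a general point of the caustic the algebra is $\mathbb C[x]/(x^2)\times\mathbb C\times\dots\times\mathbb C$. Such a caustic is said to be of type $A_2$.

Abstract Frobenius manifolds have other caustics, for instance the dihedral ones $I_2(m)$, $m\geq4$. These cannot occur in Gromov–Witten theory, since the genus-one potential would be singular along them [He, Chapter 14], [St]. This leads to the following question.

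> *Is the caustic of a generically semisimple quantum cohomology always of type $A_2$ at its general points? More weakly, is the spectral cover always normal?*

**1.2.** Both answers are negative. The coefficient ring $R$ in the statement is a power series ring, described in Section 2.1.

**Theorem 1.1.** *Let $n\geq3$ and $k\geq 3$, and put $b=2k^2-3k+2$. There is a smooth projective rational $n$-fold, with a full exceptional collection and generically semisimple big quantum cohomology, for which the following holds. There is a smooth hypersurface $\Delta\subset\operatorname{Spec}R$, on which no Novikov variable vanishes identically, such that:*

1. *at every point of $\Delta$ the quantum cohomology algebra has a local factor of length $b+4$ and embedding dimension at least $b$;*
2. *the spectral cover is neither regular nor a local complete intersection at a point of codimension one, and in particular it is not normal;*
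3. *the discriminant of the trace form vanishes along $\Delta$ to order at least $4(b+4)$.*

For a caustic of type $A_2$ the length is $2$, the embedding dimension is $1$, and the discriminant has a simple zero. For $k=3$ the theorem gives length $15$, embedding dimension at least $11$, and a zero of order at least $60$.

The proof has two parts. Theorem 3.4 bounds the codimension of the locus on which a local factor of quantum cohomology stays local. The bound is the number of eigenvalues in $(0,1)$ of an explicit operator. Proposition 4.4 finds arbitrarily large local factors for which this number is one.

We do not decide the question for surfaces or for Fano varieties. We work with formal series throughout and assume no convergence.

**1.3.** The local structure near a caustic along which only two idempotents merge is described in [He]. Janda [Ja] studies this situation for cohomological field theories in order to compare tautological relations. Milanov [Mi] uses the $A_2$ picture to extend the ancestor potential of a singularity across the caustic. Spectral covers of quantum cohomology are discussed in [HMT].

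On the positive side, the big quantum cohomology of a coadjoint variety is a regular ring [PS]. Singular points of $\Sigma$ are known to occur in other cases. An intersection of two quadrics of even dimension at least four has generically semisimple quantum cohomology [Hu], while its small quantum ring [Bea] has a local factor which is not a complete intersection. That computation concerns one special point and does not describe the general point of a caustic.

We use the integrability identity and the splitting of Euler fields due to Hertling and Manin [HM]. Attaching exponents to a block by compressing the grading operator is familiar from the theory of atoms [KKPY]. The normal form in Appendix A is that of Poincaré and Dulac. Generic semisimplicity of our examples follows from [Ba], [IK] and [Ir].

**1.4.** Section 2 fixes notation and recalls the facts we need. In Section 3 we attach a derivation to a block and compute its linear part. Section 4 constructs the conic bundles and computes their blocks. Theorem 1.1 is proved in Section 5.

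## 2. Quantum cohomology relative to a contraction

### 2.1. Coefficient ring

Let $\pi\colon X\to S$ be a surjective morphism of smooth connected projective varieties. Assume that $X$ has no odd cohomology and that $c_1=c_1(X)$ is $\pi$-ample. Put $H=H^\bullet(X,\mathbb C)$, and regard $H^\bullet(S)=H^\bullet(S,\mathbb C)$ as a subring of $H$. Let $\Theta$ be the operator acting by $j$ on $H^{2j}$.

Fix a basis $\omega_1,\dots,\omega_b$ of $H^2(S)$ consisting of integral nef classes whose sum is ample. Complete it to a homogeneous basis of $H$ by classes $\phi_a$, with $\phi_0=1$. Put
$$R=\mathbb C[\![y_1,\dots,y_b,(t_a)]\!],\qquad t=\sum_at_a\phi_a,\qquad y^d=\prod_iy_i^{\,\omega_i\cdot d}.$$
Let $\mathfrak m$ be the maximal ideal of $R$, and let $R'\subset R$ be the subring of series independent of $t_0$.

The big quantum product on $H_R=H\otimes R$ is defined by
$$\int_X(\alpha*\beta)\,\gamma=\sum_{d,\,m}\frac{y^d}{m!}\,\langle\alpha,\beta,\gamma,t,\dots,t\rangle_{0,m+3,d}.$$
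Only finitely many $d$ contribute to a given monomial. Indeed, the monomial fixes the numbers $\omega_i\cdot d$, the dimension axiom fixes $c_1\cdot d$, and $c_1+N\sum\omega_i$ is ample for large $N$. The product is defined over $R'$.

Here the Novikov variables of the fibres of $\pi$ have been set to $1$. This loses no information. By the divisor axiom the class $d$ enters through $y^de^{t\cdot d}$, and these functions are linearly independent for distinct numerical classes $d$.

Reduction modulo $\mathfrak m$ gives an algebra structure on $H$, which we denote by $H_0$. It is defined by the three-point invariants of the classes contracted by $\pi$. For such classes the maps $\pi\circ\mathrm{ev}_i$ all coincide, so the fundamental class axiom gives
$$\alpha*\beta=\alpha\cup\beta\quad\text{in }H_0,\qquad\alpha\in H^\bullet(S).\tag{2.1}$$

### 2.2. Vector fields

Put $\partial_{\omega_i}=y_i\,\partial/\partial y_i$ and $\partial_{\phi_a}=\partial/\partial t_a$. By $R$-linearity, every $v\in H_R$ defines a derivation $\partial_v$ of $R$, which acts on $H_R$ coefficientwise. Write $C_v=v*$ and $[v,w]=\partial_vw-\partial_wv$.

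The Euler field is $E=c_1+(1-\Theta)t$. It satisfies $\partial_vE=(1-\Theta)v$ for all $v$. The axioms of Gromov–Witten theory [KM] give
$$\partial_\alpha C_\beta=\partial_\beta C_\alpha\qquad(\alpha,\beta\in H),\tag{2.2}$$
$$\partial_E+\Theta\ \text{ is a derivation of }*.\tag{2.3}$$
Hence, for $v\in H$,
$$\partial_vC_E=C_{(1-\Theta)v}+\partial_EC_v=C_v+C_v\Theta-\Theta C_v.\tag{2.4}$$

Define
$$P_v(a,a')=[v,a*a']-[v,a]*a'-a*[v,a'].$$
Since $[E,\cdot\,]=\partial_E+\Theta-1$, property (2.3) says that $P_E(a,a')=a*a'$. Associativity and (2.2) imply the Hertling–Manin identity [HM]:
$$P_{v*w}=v*P_w+w*P_v.\tag{2.5}$$
For an idempotent $e$ this reads $(1-2e)*P_e=0$. As $(1-2e)*(1-2e)=1$, we get $P_e=0$.

### 2.3. Spectral cover and semisimplicity

**Definition 2.1.** The *spectral cover* is $\Sigma=\operatorname{Spec}(H_R,*)$. The *discriminant* is the determinant of the trace form $(v,w)\mapsto\operatorname{tr}C_{v*w}$. The quantum cohomology is *generically semisimple* if the discriminant is nonzero, and then its zero locus is the *caustic*.

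By Section 2.1, this agrees with generic semisimplicity over the full Novikov ring. We use the following consequences of the decomposition theorems for quantum cohomology.

**Theorem 2.2** ([Ba], [IK], [Ir]). *Let $Y$ be a smooth projective variety with generically semisimple big quantum cohomology. Then the same property holds for:*

1. *the projectivization of any vector bundle on $Y$;*
2. *the blow-up of $Y$ along a smooth centre whose big quantum cohomology is generically semisimple.*

## 3. Euler field of a block

### 3.1. Weights

A *block* is a direct factor $A=e_0*H_0$, where $e_0\in H_0$ is a nonzero idempotent. By Hensel's lemma, $e_0$ lifts uniquely to an idempotent $e\in H_R$, and $e$ is defined over $R'$. Put
$$\mathcal A=e*H_R,\qquad\mathcal A'=e*H_{R'}.$$
These modules are free over $R$ and $R'$ respectively, and $\mathcal A=\mathcal A'\otimes_{R'}R$.

Define an operator $W\colon A\to A$, using the product of $H_0$, by
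$$W(a)=e_0*\Theta a-a*\Theta e_0.\tag{3.1}$$
Its eigenvalues, counted with multiplicity, are the *weights* of $A$. Note that $W(e_0)=0$.

**Definition 3.1.** The block $A$ is *admissible* if:

1. there are $u\in\mathbb C$ and $M=\sum M_i\omega_i$, with all $M_i\geq0$, such that $e_0*(c_1+M-u)=0$;
2. the weights are real and non-negative, and the weight $0$ is simple.

For an admissible block define
$$\xi=e*(E+M-u)-M=e*(E-u)-(1-e)*M.\tag{3.2}$$
By condition (1), $\xi\equiv-M$ modulo $\mathfrak m$. Since $\partial_M=\sum M_iy_i\,\partial/\partial y_i$, the derivation $\partial_\xi$ maps $R$ into $\mathfrak m$.

### 3.2. Linear part

**Lemma 3.2.** *For $v\in H$ we have $\partial_v\xi\equiv(1-W)(e_0*v)$ modulo $\mathfrak m$.*

*Proof.* Put $p=C_e$ and $N=C_{E+M-u}$. These operators commute, so $pN=pNp$, and $\xi+M=pNp(1)$.

Modulo $\mathfrak m$ we have $pN\equiv Np\equiv0$. The Leibniz rule therefore gives
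$$\partial_v(pNp)\equiv p\,(\partial_vN)\,p.$$
By (2.2), $\partial_vC_M=\partial_MC_v\equiv0$. Applying (2.4), we obtain
$$\partial_v\xi\equiv p\,(C_v+C_v\Theta-\Theta C_v)\,e_0=a+a*\Theta e_0-e_0*\Theta a,\qquad a=e_0*v.$$
The right-hand side is $(1-W)a$. ∎

**Lemma 3.3.** *The formula $D(a)=e*[\xi,a]+a$ defines a derivation of $\mathcal A$. It restricts to $\partial_\xi$ on $R\cong Re$, and it induces $W$ on $A=\mathcal A/\mathfrak m\mathcal A$.*

*Proof.* We have $P_e=P_{1-e}=0$. By (2.5) and (3.2),
$$P_\xi=e*P_E-(1-e)*P_M.$$
Hence, for $a,a'\in\mathcal A$,
$$D(a*a')-D(a)*a'-a*D(a')=e*P_\xi(a,a')-a*a'=0.$$
So $D$ is a derivation, and in particular $D(e)=0$.

For $f\in R$ we have $[\xi,fa]=(\partial_\xi f)a+f[\xi,a]$, so $D(fe)=(\partial_\xi f)e$.

Finally, $\partial_\xi a\equiv0$ modulo $\mathfrak m$. Lemma 3.2 then gives $D(a)\equiv a-e*\partial_a\xi\equiv W(a)$. ∎

### 3.3. The locus where a block stays local

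**Theorem 3.4.** *Let $A$ be an admissible block with weights $0=w_0<w_1\leq\dots\leq w_{r-1}$, of which exactly $w_1,\dots,w_s$ lie in $(0,1)$. Then there exist*

- *elements $\lambda_1,\dots,\lambda_s$ which, together with $y_1,\dots,y_b$, form part of a coordinate system of $R'$, and*
- *an $R'$-basis $a_0=e,a_1,\dots,a_{r-1}$ of $\mathcal A'$,*

*with the following property. If $a_i*a_j=\sum_lc_{ij}^l\,a_l$, then $c_{ij}^l$ lies in the ideal generated by the monomials $\lambda_1^{m_1}\cdots\lambda_s^{m_s}$ with*
$$\sum_{\nu=1}^s m_\nu(1-w_\nu)\geq w_i+w_j-w_l.\tag{3.3}$$

*Proof.* We first find the eigenvalues of $\partial_\xi$ on $\mathfrak m/\mathfrak m^2$. The class of $y_i$ is an eigenvector with eigenvalue $-M_i\leq0$.

The quotient of $\mathfrak m/\mathfrak m^2$ by the span of the $y_i$ is dual to $H/H^2(S)$. Let $J$ be the endomorphism $v\mapsto\partial_v\xi\bmod\mathfrak m$ of $H$. It kills $H^2(S)$, and the action of $\partial_\xi$ on the quotient is the transpose of the map induced by $J$. By Lemma 3.2, $J$ equals $1-W$ on $A$ and vanishes on $(1-e_0)*H_0$.

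So all eigenvalues of $\partial_\xi$ on $\mathfrak m/\mathfrak m^2$ are real, and the positive ones are
$$1,\quad1-w_1,\quad\dots,\quad1-w_s.$$

Apply Theorem A.1 to the derivation $D$ of Lemma 3.3. It gives coordinates on $R$ and a basis $a_0=e,a_1,\dots,a_{r-1}$ of $\mathcal A$, such that every monomial of $c_{ij}^l$ has weight $w_i+w_j-w_l$. Denote by $\sigma,\lambda_1,\dots,\lambda_s$ the coordinates of weights $1,1-w_1,\dots,1-w_s$. All other coordinates have weight at most $0$. Hence, modulo $\sigma$, every monomial of $c_{ij}^l$ satisfies (3.3).

It remains to pass from $R/(\sigma)$ to $R'$. The differentials of $\sigma,\lambda_1,\dots,\lambda_s$ are independent modulo the $dy_i$, because their eigenvalues are positive.

Modulo the $dy_i$, the differential $d\sigma$ is a nonzero functional on $H$ satisfying $d\sigma\circ J=d\sigma$. The eigenvalue $1$ of $J$ is simple, with eigenvector $e_0$, and $J(1-e_0)=0$. Therefore
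$$\frac{\partial\sigma}{\partial t_0}(0)=d\sigma(1)=d\sigma(e_0)\neq0.$$
Thus $R'\to R/(\sigma)$ is an isomorphism, and so is $\mathcal A'\to\mathcal A/\sigma\mathcal A$. We transport the $\lambda_\nu$ and the $a_j$ by these isomorphisms. ∎

**Corollary 3.5.** *On the smooth locus $\lambda_1=\dots=\lambda_s=0$, the product $a_i*a_j$ is a combination of the $a_l$ with $w_l\geq w_i+w_j$. In particular, every fibre of $\mathcal A$ over this locus is local, with maximal ideal spanned by $a_1,\dots,a_{r-1}$.* ∎

## 4. Conic bundles

### 4.1. The base surface

Fix $k\geq3$. A general plane projection of the rational normal curve of degree $2k$ has $(2k-1)(k-1)$ nodes and no other singularities. Let $S$ be the blow-up of $\mathbb P^2$ at these nodes, and let $C\cong\mathbb P^1$ be the strict transform of the curve. Then
$$b=b_2(S)=2k^2-3k+2.$$

Let $\omega_1$ be the pull-back of the class of a line, and let $F$ be the sum of the exceptional curves. Put $L=k\omega_1-F$. We have
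$$C\in|2L|,\qquad M:=K_S+L=(k-3)\,\omega_1.\tag{4.1}$$
Complete $\omega_1$ to a basis of $H^2(S)$ by ample integral classes.

### 4.2. The threefold

Let $f\in H^0(S,L^2)$ be an equation of $C$. In the bundle of lines $\mathbb P(L\oplus L\oplus\mathcal O)$, with fibre coordinates $(x_+:x_-:z)$, define
$$X=\{x_+x_-=fz^2\}\xrightarrow{\ \pi\ }S.$$

The map given by $(x_+:z)=(fz:x_-)$ identifies $X$ with the blow-up of $\mathbb P(L\oplus\mathcal O)$ along the curve $\{x_+=f=0\}\cong C$. So $X$ is smooth and rational, has no odd cohomology, and
$$\dim H=2(b+2)+2.$$
It has a full exceptional collection by Orlov's formulae for projective bundles and blow-ups [Or]. Its big quantum cohomology is generically semisimple by Theorem 2.2.

We use the following subvarieties.

- The sections $D_\pm=\{x_\mp=z=0\}$. They are disjoint, and each has normal bundle $L^{-1}$.
- The components $B_\pm=\{x_\mp=f=0\}$ of $\pi^{-1}(C)$.
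- The fibres $\ell_\pm$ of $B_\pm\to C$. They satisfy $B_\pm\cdot\ell_\pm=-1$ and $B_\pm\cdot\ell_\mp=1$.

Put
$$h=D_++D_-,\qquad\delta=B_+-B_-,\qquad\varepsilon=\ell_+-\ell_-.$$
Then $h\cdot\ell_\pm=1$, $\ \delta\cdot\ell_\pm=\mp2$, and $\delta\cdot\varepsilon=-4$.

The involution $x_+\leftrightarrow x_-$ splits $H$ into eigenspaces $H^\pm$. A dimension count gives
$$H^+=H^\bullet(S)\oplus H^\bullet(S)\,h,\qquad H^-=\mathbb C\delta\oplus\mathbb C\varepsilon.\tag{4.2}$$
For $\alpha\in H^2(S)$ we have
$$\alpha\cup\delta=(\alpha\cdot C)\,\varepsilon.\tag{4.3}$$

**Lemma 4.1.** *We have $c_1=h-K_S$, $\ h\cup h=-L\cup h$, and $h\cup\delta=-L\cup\delta$.*

*Proof.* The class $K_X+h$ has degree zero on $\ell_\pm$, so it is pulled back from $S$. By adjunction on $D_+$, it equals $K_S$.

The second identity follows from the description of the normal bundles of $D_\pm$.

The class $(h+L)\cup\delta$ lies in $H^-\cap H^4=\mathbb C\varepsilon$, so it suffices to pair it with $\delta$. Since $\delta|_{D_\pm}=\pm C$, we have $h\,\delta^2=2C^2=8L^2$. By (4.3), $L\,\delta^2=-4\,L\cdot C=-8L^2$. The sum is zero. ∎

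In particular $c_1$ is $\pi$-ample, and Section 2 applies.

### 4.3. The algebra $H_0$

**Lemma 4.2.** *Let $d=m_+\ell_++m_-\ell_-$ be a nonzero effective class contracted by $\pi$. Then*
$$\mathrm{ev}_*[\overline{\mathcal M}_{0,1}(X,d)]^{\rm vir}=\begin{cases}B_\pm,&d=\ell_\pm,\\ 1,&d=\ell_++\ell_-,\\ 0,&\text{otherwise}.\end{cases}$$

*Proof.* The cycle has dimension $m_++m_-+1$, so it vanishes if $m_++m_->2$.

A connected curve of class $2\ell_\pm$ lies in a singular fibre. In this case the cycle has dimension three and is supported on the surface $\pi^{-1}(C)$, so it vanishes too.

The curves of class $\ell_\pm$ are the fibres of $B_\pm\to C$. Their normal bundle is $\mathcal O\oplus\mathcal O(-1)$, so they are unobstructed and the cycle is $B_\pm$.

For $d=\ell_++\ell_-$ the cycle is a multiple of $[X]$. Over $S\setminus C$ the curves are unobstructed and the evaluation map is an isomorphism, so the multiple is $1$. ∎

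**Lemma 4.3.** *In $H_0$ we have*
$$(h+L+2)*(h-2)=0,\qquad(h+L+2)*H^-=0.$$

*Proof.* By the divisor axiom and Lemmas 4.1 and 4.2,
$$h*h=h\cup h+B_++B_-+4=-Lh+2L+4,$$
$$h*\delta=h\cup\delta-2B_++2B_-=-L\delta-2\delta.$$
In view of (2.1), the first line is the first assertion. The second line shows that $h+L+2$ kills $\delta$. It then kills $\varepsilon$, by (2.1) and (4.3) applied to an ample class $\alpha$. ∎

### 4.4. An admissible block

The class $4+L$ is invertible in $H^\bullet(S)$. Put
$$e_0=\frac{2-h}{4+L},\qquad\text{so that}\qquad1-e_0=\frac{h+L+2}{4+L}.$$

**Proposition 4.4.** *The class $e_0$ is an idempotent of $H_0$. The block $A=e_0*H_0$ is admissible of dimension $b+4$, with weights*
$$0,\quad\tfrac12,\quad\underbrace{1,\dots,1}_{b},\quad\tfrac32,\quad2.\tag{4.4}$$

*Proof.* By Lemma 4.3, $e_0*(1-e_0)=0$ and $e_0$ acts as the identity on $H^-$. Moreover $h$ acts on $A$ as $-L-2$. By (4.2),
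$$A=H^\bullet(S)\,e_0\oplus H^-.$$

By Lemma 4.1 and (4.1) we have $c_1+M+2=h+L+2$. This class kills $e_0$, so condition (1) of Definition 3.1 holds with $u=-2$.

Since $\Theta e_0\in H^+$, we can write $e_0*\Theta e_0=\gamma e_0$ with $\gamma\in H^\bullet(S)$. Modulo classes of positive degree on $S$, we have $\Theta e_0\equiv-h/4$, and $h$ acts on $A$ as $-2$. Hence the constant term of $\gamma$ is $\tfrac12$.

For $\alpha\in H^{2j}(S)$ we have $\Theta(\alpha e_0)=j\alpha e_0+\alpha\,\Theta e_0$. Formula (3.1) then gives
$$W(\alpha e_0)=j\,\alpha e_0.$$
This accounts for the weights $0$ and $2$, and for the weight $1$ with multiplicity $b$.

On $H^-$ we have $W=\Theta-\gamma\,\cup$. This operator is triangular in the basis $\delta,\varepsilon$, with diagonal entries $\tfrac12$ and $\tfrac32$. ∎

**Remark 4.5.** The numbers (4.4) are the Chen–Ruan degrees of the square root stack of $(S,C)$, whose canonical class is $M$. This agrees with the description of the derived category of a conic bundle by its even Clifford algebra [Ku]. The weight $\tfrac12$ occurs only once because $C$ is connected. The root stack is not used in the proofs.

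## 5. Non-normal spectral covers

### 5.1. Passing to higher dimension

Let $X_n=X\times\mathbb P^{n-3}$, with its projection to $S$. It is rational and has a full exceptional collection. Its quantum cohomology is generically semisimple by Theorem 2.2.

**Lemma 5.1.** *The variety $X_n$ has an admissible block with weights (4.4).*

*Proof.* For $n=3$ this is Proposition 4.4. For $n>3$, the product formula [Beh] identifies the algebra $H_0$ of $X_n$ with
$$H_0(X)\otimes\mathbb C[x]/(x^{n-2}-1).$$
Let $e'$ be a primitive idempotent of the second factor, and take the block $A\otimes e'$.

On this block $c_1(\mathbb P^{n-3})$ acts by a scalar, which we absorb in $u$. The second factor adds the same scalar to both terms of (3.1), so $W$ is unchanged. ∎

### 5.2. Proof of Theorem 1.1

Apply Theorem 3.4 to the block of Lemma 5.1. Here $r=b+4$, $s=1$ and $w_1=\tfrac12$. Put $\lambda=\lambda_1$ and $\Delta=\{\lambda=0\}$. This hypersurface is smooth, and no $y_i$ vanishes identically on it.

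(1) Let $A_x$ be the fibre of $\mathcal A$ at a point $x\in\Delta$. By Corollary 3.5 it is local of length $b+4$, and its maximal ideal $\mathfrak n$ has basis $a_1,\dots,a_{b+3}$.

If $i,j\geq1$ and $(i,j)\neq(1,1)$, then $w_i+w_j\geq\tfrac32$. Hence $\mathfrak n^2$ lies in the span of $a_1*a_1$ and the two basis vectors of weights $\tfrac32$ and $2$. Therefore
$$\dim\mathfrak n/\mathfrak n^2\geq(b+3)-3=b.$$

(2) An Artinian local complete intersection of embedding dimension $m$ has length at least $2^m$. Since $b\geq11$, we have $b+4<2^b$, so $A_x$ is not a complete intersection.

Now let $x$ be the generic point of $\Delta$. The localization $\mathcal A_{(\lambda)}$ is finite and free over the discrete valuation ring $R_{(\lambda)}$, and its closed fibre $A_x$ is local. It is therefore the local ring of $\Sigma$ at a point of codimension one.

Its quotient by the nonzerodivisor $\lambda$ is $A_x$. So $\mathcal A_{(\lambda)}$ is not a complete intersection, and in particular it is not regular. Thus $\Sigma$ is not normal.

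(3) By (3.3), $\operatorname{ord}_\lambda c_{ij}^l\geq2(w_i+w_j-w_l)$. Hence
$$\operatorname{tr}(a_i*a_j)=\sum_{l,m}c_{ij}^l\,c_{lm}^m$$
has order at least $2(w_i+w_j)$. The discriminant of $\mathcal A$ therefore has order at least
$$4\sum_jw_j=4(b+4).$$
It divides the discriminant of $H_R$, because $\mathcal A$ is a direct factor. ∎

### 5.3. Consequences

**Corollary 5.2.** *At no point of $\Delta$ is the quantum cohomology of $X_n$ the Jacobian algebra of a function with isolated critical points on a smooth space.*

*Proof.* The local factors of such an algebra are complete intersections, and $A_x$ is not one. ∎

**Corollary 5.3.** *For generically semisimple cohomological field theories, regular in all genera, there is no bound on the number of idempotents that merge at a general point of a component of the caustic. This holds already for the Gromov–Witten theories of rational threefolds.*

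*Proof.* The finiteness argument of Section 2.1 applies in every genus, so the Gromov–Witten classes of $X$ are defined over $R$. Apply Theorem 1.1 with $n=3$ and let $k\to\infty$. ∎

**Example 5.4.** For $k=3$ the surface $S$ is a Coble surface, and $M=0$. The fifteen weights satisfy
$$\frac1{15}\sum_j(w_j-1)^2=\frac16=\frac{w_{14}-w_0}{12}.$$
Hertling derived this same variance identity for quasihomogeneous singularities from the regularity of the genus-one potential [He, Chapter 14]. It fails for the weights $0$ and $(m-2)/m$ of $I_2(m)$ when $m\geq4$.

## Appendix A. Semisimple part of a derivation

Let $R$ be a power series ring over $\mathbb C$ in finitely many variables, with maximal ideal $\mathfrak m$. Let $\mathcal A$ be a nonzero commutative $R$-algebra which is finite and free over $R$. Let $D$ be a $\mathbb C$-linear derivation of $\mathcal A$ with $D(R)\subset\mathfrak m$.

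**Theorem A.1.** *Let $\rho_1,\dots,\rho_N$ be the eigenvalues of $D$ on $\mathfrak m/\mathfrak m^2$, and let $w_0=0,w_1,\dots,w_{r-1}$ be its eigenvalues on $\mathcal A/\mathfrak m\mathcal A$. There are coordinates $z_1,\dots,z_N$ of $R$ and an $R$-basis $a_0=1,a_1,\dots,a_{r-1}$ of $\mathcal A$ with the following property. If $a_ia_j=\sum_lc_{ij}^la_l$, then every monomial $z_1^{m_1}\cdots z_N^{m_N}$ occurring in $c_{ij}^l$ satisfies*
$$\sum_\nu m_\nu\rho_\nu=w_i+w_j-w_l.$$

*Proof.* The derivation $D$ acts on each finite-dimensional algebra $\mathcal A/\mathfrak m^q\mathcal A$. By the Leibniz rule, the product of generalized eigenvectors with eigenvalues $\alpha$ and $\beta$ lies in the generalized eigenspace for $\alpha+\beta$. So the semisimple part of $D$ is again a derivation. It is a polynomial in $D$, hence preserves the images of $R$ and $\mathfrak m$.

These semisimple parts are compatible as $q$ varies. They define a continuous derivation $D_s$ of $\mathcal A$ preserving $R$ and $\mathfrak m$.

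The transition maps are surjective on each eigenspace. We can therefore lift an eigenbasis of $D_s$ on $\mathfrak m/\mathfrak m^2$ to eigenvectors $z_\nu\in\mathfrak m$, and an eigenbasis on $\mathcal A/\mathfrak m\mathcal A$ to eigenvectors $a_j\in\mathcal A$, with $a_0=1$. The $z_\nu$ are coordinates, and the $a_j$ form a basis by Nakayama's lemma.

Applying $D_s$ to $a_ia_j=\sum_lc_{ij}^la_l$ gives
$$D_sc_{ij}^l=(w_i+w_j-w_l)\,c_{ij}^l.$$
Since $D_s$ acts on $R$ as $\sum_\nu\rho_\nu z_\nu\,\partial/\partial z_\nu$, the assertion follows. ∎
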